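# One integer per block: a short proof of succinct approximate suffix sums over sliding windows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben Basat, Jo, Satti and Ugare showed that suffix sums over a sliding window can be approximated with additive error in constant time and succinct space. We give a short, self-contained proof for all parameters. We approximate the running total greedily, with step sizes chosen so that the last approximation in a block determines all the earlier ones. It is then enough to keep one integer per block.

## 1. The theorem and its background

Fix positive integers $n,\ell,\delta$. A stream $x_1,x_2,\ldots$ of integers in $\{0,\ldots,\ell\}$ arrives one element at a time; put $x_t=0$ for $t\le0$. Let $S_i$ be the sum of the last $i$ elements. A *query* specifies $i\in\{1,\ldots,n\}$ and must return an integer $r$ with
$$S_i-\delta<r\le S_i .$$
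Throughout, $\lg=\log_2$ and
$$k=\max\{1,\lfloor\delta/\ell\rfloor\},\qquad q=\lceil\ell/\delta\rceil+1 .$$

**Theorem** (Ben Basat, Jo, Satti and Ugare [1]; see also [2]). *There is a deterministic data structure that processes each element and answers each query in $O(1)$ worst-case time, using*
$$(1+o(1))\,\lfloor n/k\rfloor\lg q+O(\lg n)\ \text{ bits}.$$

This is the main sliding-window result of [1], namely the space lemma and correctness theorem of its Section 3.2. We prove it as $n\to\infty$, uniformly in $\ell$ and $\delta$. In particular, there is no additive $\lg\ell$ term, however large $\ell$ is. The separate results of [1] on static sets and inverse queries are not our subject.

**Model.** As in [2], we use a word RAM with $\Theta(\lg n+\lg\ell)$-bit words. For $\ell=n^{O(1)}$ this is the usual $\Theta(\lg n)$-bit model. Space means the bits kept between operations, including lookup tables. The numbers $\ell$ and $\delta$ are read-only parameters, and memory and tables are initialized before the stream starts.

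**Previous work.** Datar et al. [3] introduced sliding-window summing, with multiplicative error. Ben Basat, Einziger, Friedman and Kassner [4] treated additive error for the fixed query $i=n$. The only proof of the Theorem that I know is that of [1, 2]; my comparisons refer to their arXiv versions. It has two layers.

1. The first is a succinct structure for *exact* suffix sums, stated in [1] and constructed in [2]. It uses frames, chunk sums and sub-chunk sums. It has two different representations, according to whether the alphabet size exceeds $2^{(\lg n)^{1/3}}$.
2. The second is a reduction that rounds the input, carries remainders between chunks, and feeds a compressed stream to the exact structure. Its error analysis tracks the remainders at both ends of the query through several cases.

**What is new.** We replace both layers by one greedy rule. Its step sizes satisfy a single identity, (3) below, which bounds both the digits and the error. Their base-$q$ form lets one integer serve as both the partial sum and the record of its block. There is no auxiliary exact structure and no separate construction for large alphabets. The exact theorem of [1, 2] is simply the case $\delta=1$.

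The rule also removes a difficulty in the earlier proof. To leave room for rounding errors, [1] lowers its step size to $\lfloor\delta(1-1/\lg n)\rfloor$. For $\delta=\ell$, the stream $\ell,\ell,\ldots$ then eventually produces the digit $2$, although the space bound allows only one bit per digit. Our step sizes leave room for rounding without enlarging the digit set.

**Borrowed ideas.** Rounding the inputs and carrying a remainder come from [4]. Lemma 2 adapts an argument of [4], which is also the corridor argument of Kolmogorov and Tikhomirov [5] for Lipschitz functions. Storing offsets from occasional anchors, with a small lookup table, is Jacobson's technique [6]. The proof uses no result from these papers.

## 2. Proof of the Theorem

If $\delta>n\ell$, the answer $0$ is always correct. So assume $\delta\le n\ell$, which gives $k\le n$. By definition,
$$k\ell\le(q-1)\delta,\qquad\text{and}\qquad q=2\ \text{ whenever } k>1 .$$
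Let $m=\max\{4,\lceil n/k\rceil\}$. Define integers $b\ge0$ and $D$ by
$$q^b\le\sqrt m<q^{b+1},\qquad D=2q^b .$$

Rescale so that the permitted error $\delta$ becomes $D$, and round each element down to a multiple of $1/n$. The running total becomes
$$F(t)=\sum_{v\le t}\frac1n\left\lfloor\frac{nDx_v}{\delta}\right\rfloor .$$
It satisfies
$$0\le F(t)-F(t-1)\le(q-1)D/k. \tag{1}$$
Each rounding loses less than $1/n$. Hence at time $t$, for $1\le i\le n$,
$$F(t)-F(t-i)\ \le\ DS_i/\delta\ <\ F(t)-F(t-i)+1. \tag{2}$$
Given $F(t)$, it therefore suffices to locate $F(t-i)$ in an interval of length $D-1$.

### 2.1 The greedy rule

Define the step sizes
$$w_a=D-q^{\,b-a}\qquad(0\le a\le b).$$
They lie between $1$ and $D-1$, and
$$w_{a-1}+(q-1)D=q\,w_a\qquad(1\le a\le b). \tag{3}$$

Divide time into *blocks* of length $B=bk+1$. Block $j$ consists of the times $jB,\ldots,jB+bk$. Its *sample times* are $v_a=jB+ak$, for $0\le a\le b$.

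In each block, start from $c_{-1}=0$. At time $v_a$, add the largest multiple of $w_a$ that does not overshoot $F$:
$$d_a=\left\lfloor\frac{F(v_a)-c_{a-1}}{w_a}\right\rfloor,\qquad c_a=c_{a-1}+d_aw_a .$$
By construction,
$$c_a\le F(v_a)<c_a+w_a. \tag{4}$$
For $a\ge1$, statements (1), (3) and (4) give
$$0\le F(v_a)-c_{a-1}<w_{a-1}+(q-1)D=qw_a.$$
Thus **$d_1,\ldots,d_b$ all lie in $\{0,\ldots,q-1\}$.**

Write $s(N)$ for the sum of the base-$q$ digits of $N$.

**Lemma 1** (the latest value determines the earlier ones). *Let $0\le a\le h\le b$, and let $N=(-c_h)\bmod q^{b-a}$. Then*
$$c_a=c_h+N-D\,s(N).$$

*Proof.* The sum $N'=\sum_{e=a+1}^{h}d_eq^{b-e}$ is a base-$q$ expansion. So $0\le N'<q^{b-a}$, and
$$c_h=c_a+\sum_{e=a+1}^h d_e\,(D-q^{b-e})=c_a+D\,s(N')-N' .$$
The number $q^{b-a}$ divides $D$ and $w_0,\ldots,w_a$, and therefore divides $c_a$. Reducing modulo $q^{b-a}$ gives $N'=N$. ∎

For example, with $q=10$ and $b=2$, the step sizes are $100,190,199$. If $c_2=2463$, then $(-2463)\bmod100=37$ displays the digits $d_1=3$ and $d_2=7$. Indeed, $2463=500+3\cdot190+7\cdot199$.

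**Lemma 2** (the samples locate $F$ at every time). *Let $u=jB+\alpha k$ be a time in block $j$, so that $0\le\alpha\le b$. Put*
$$L=\max\bigl\{c_{\lfloor\alpha\rfloor},\ c_{\lceil\alpha\rceil}-(\lceil\alpha\rceil-\alpha)D\bigr\}.$$
*Then $L\le F(u)<L+D-1$.*

*Proof.* Let $a=\lceil\alpha\rceil$. We show that $L\le F(u)<L+w_a$. If $\alpha=a$, this is (4).

Otherwise $k>1$, so $q=2$, and by (1) $F$ rises by between $0$ and $D/k$ per step. Together with (4) at $v_{a-1}$ and $v_a$, this gives $L\le F(u)$.

If $d_a=0$, then $F(u)\le F(v_a)<c_{a-1}+w_a\le L+w_a$. If $d_a=1$, then (4) and (3) give
$$F(u)<c_{a-1}+w_{a-1}+D-(a-\alpha)D=c_a+w_a-(a-\alpha)D\le L+w_a.\qquad∎$$

### 2.2 The algorithm

Keep the time $t$, the total $F=F(t)$, and, for each block $j$, its latest value $c_a$ in $C[j]$. Everything starts at zero, which correctly describes all times $t\le0$. Tabulate $q^0,\ldots,q^b$, and $s(N)$ for $0\le N<q^b$.

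```
Add(x):
    t ← t + 1;   F ← F + ⌊nDx/δ⌋/n
    j ← ⌊t/B⌋;   a ← (t mod B)/k
    if a = 0:                 C[j] ← w_0·⌊F/w_0⌋
    else if a is an integer:  C[j] ← C[j] + w_a·⌊(F − C[j])/w_a⌋

Query(i):
    if i < k: return 0
    j ← ⌊(t − i)/B⌋;   α ← ((t − i) mod B)/k
    recover c_⌊α⌋ and c_⌈α⌉ from C[j] by Lemma 1
    compute L as in Lemma 2
    return ⌈δ(F − L + 1)/D⌉ − δ
```

If $i<k$, then $S_i\le i\ell<\delta$, so $0$ is correct. If $i\ge k$, the first sample time at or after $t-i$ has already been processed, so Lemma 1 applies. Lemma 2 and (2) give
$$F-L+1-D<DS_i/\delta<F-L+1 .$$
Equivalently,
$$S_i-\delta<\delta(F-L+1)/D-\delta<S_i .$$
Since $S_i$ is an integer, rounding the middle term up gives a valid answer.

### 2.3 Space and time

Partition the blocks into *groups* of $G=\lceil\lg m\rceil$ consecutive blocks. Only groups meeting the time interval $[t-n,t]$ are needed. They fit in a circular buffer with $R=\lceil n/(GB)\rceil+1$ slots, and $t$ is needed only modulo $RGB$.

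For each group, store an *anchor* $A$, the value $c_0$ of its first block. For each of its blocks, store the offset $C[j]-A$. Offsets are nonnegative, because $c_0$ never decreases from one block to the next and $c_a\ge c_0$. A group spans $GB\le G(b+1)k$ steps. So for every needed group, (1) and (4) give
$$0\le C[j]-A<G(b+1)\,qD,\qquad 0\le F-A<M:=\bigl(m+G(b+1)\bigr)qD. \tag{5}$$

Store $F$ and the anchors only modulo $M$. By (5), we still recover each $F-A$ exactly, and hence $F$ and the $C[j]$ up to a common multiple of $M$. This suffices. Shifting them all by a multiple of $D$ commutes with `Add`, and it changes neither $N$ nor $F-L$ in `Query`.

To count bits, put
$$\lambda=(b+1)\lg q,\qquad \varepsilon=\frac{\lg\lg m}{\lg m}.$$
Then $qD=2^{\lambda+1}$ and $\tfrac12\lg m<\lambda\le\tfrac12\lg m+\lg q$.

* **Bits per block.** By (5), an offset takes $\lambda+O(\lg\lg m)$ bits. An anchor takes $O(\lambda)$ bits and is shared by $G$ blocks. The cost per block is therefore $(1+O(\varepsilon))\lambda$.
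* **Number of blocks.** The buffer holds $RG\le n/B+2G$ blocks. If $k=1$, then $B=b+1$. If $k>1$, then $B>bk$ and $b=\lfloor\frac12\lg m\rfloor\ge1$. In both cases $n/B\le(1+O(\varepsilon))\,m/(b+1)$.
* **Everything else.** The $2G$ extra blocks take $O(\lg^2m\cdot\lg q)$ bits, and the tables take $O(\sqrt m\lg m)$ bits. The variables $t,F$ and the derived parameters take $O(\lambda+\lg n)$ bits, since $F$ is a multiple of $1/n$.

The total is
$$(1+O(\varepsilon))\,m\lg q+O(\lg n).$$
Let $n$ be large. If $m\le\lg n$, then $k>1$ and $q=2$, so the total is $O(\lg n)$. Otherwise $\varepsilon=o(1)$ and $m=(1+o(1))\lfloor n/k\rfloor$, uniformly in $\ell$ and $\delta$. This gives the stated space bound.

Each operation accesses $O(1)$ fixed-width packed fields. It performs $O(1)$ arithmetic operations on fractions whose numerators and denominators have $O(\lg n+\lg\ell)$ bits. A reused slot need not be cleared, because each of its fields is overwritten before it is read. Both operations therefore take $O(1)$ worst-case time. The Theorem is proved. ∎

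## 3. Complements

Nothing in this section is needed for the Theorem.

### 3.1 Optimality

The following is the counting argument of [1, 2, 4], with the run length left free.

**Proposition 3.** *For every integer $h\ge1$, a deterministic algorithm needs at least $\lfloor n/h\rfloor\lg(\lfloor h\ell/\delta\rfloor+1)$ bits, even if it answers only the query $i=n$.*

*Proof.* For each $v\in\{0,\ldots,\lfloor h\ell/\delta\rfloor\}$, fix a run of $h$ elements with sum $v\delta$. Consider all concatenations of $\lfloor n/h\rfloor$ such runs. Given two of them, take the suffixes that begin with the last run in which they differ. These have the same length $i\le n$, and their sums differ by at least $\delta$. After $n-i$ further zeros, no answer for $S_n$ is valid for both streams. So all the concatenations lead to different memory states. ∎

Put $\mu=\delta/\ell$. Taking $h=\lceil\mu\rceil$ gives the lower bound
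$$\mathcal B=\lfloor n/\lceil\mu\rceil\rfloor\,\lg\bigl(\max\{\lfloor1/\mu\rfloor,1\}+1\bigr).$$
The space in the Theorem is always $O(\mathcal B+\lg n)$. It is $(1+o(1))\mathcal B$ when $\mu=o(n/\lg n)$ and one of the following holds: $\mu\in\mathbb N$, $1/\mu\in\mathbb N$, $\mu\to0$, or $\mu\to\infty$. These are the succinctness conditions of [1]. Under them, the space is within a factor $1+o(1)$ of what any deterministic fixed-window algorithm needs.

The informal summaries in [1] quote the space as $(1+o(1))\mathcal B+O(\lg n)$ without these conditions. That form cannot hold for all parameters. For $\ell=2$ and $\delta=3$ we have $\mathcal B=\lfloor n/2\rfloor$, whereas Proposition 3 with $h=3$ requires $\lfloor n/3\rfloor\lg3\approx0.528\,n$ bits. The bound valid for all parameters is the one formally stated in [1] and proved above.

### 3.2 A sharper bound when $\delta>\ell$

The proof does not need the sample times to be integers. Dropping that restriction improves the leading term by a factor approaching $2$ when $\delta/\ell$ is just below $2$.

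**Proposition 4.** *For $\delta>\ell$, the Theorem holds with $(1+o(1))\,n\ell/\delta+O(\lg n)$ bits.*

*Proof.* Use $k=\delta/\ell$, $q=2$ and $B=\lfloor bk\rfloor+1$. Extend $F$ to real times by linear interpolation, so that its slope lies in $[0,D/k]$. Block $j$ has the integer times $jB,\ldots,jB+\lfloor bk\rfloor$, and its sample times $jB+ak$ lie in $[jB,(j+1)B)$.

When $x_t$ arrives, apply the greedy rule, in order, to the sample times in $(t-1,t]$. There are at most two, and the values of $F$ at them are determined by $F(t-1)$ and $F(t)$.

Lemmas 1 and 2 and the analysis of `Query` apply unchanged. So does the space count with $m=\max\{4,\lceil n/k\rceil\}$, because $bk<B\le(b+1)k$ still holds. ∎
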